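\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Asymptotics for the Benjamin--Ono equation]{Fresnel and parabolic cylinder asymptotics \\ for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the Benjamin--Ono equation in the self-similar sector $|x|\leq Mt^{1/2}$, where previously the leading term was known for generic integrable rational data. We first prove an asymptotic formula for arbitrary real $H^1$ data of the form $\alpha/x+O(|x|^{-1-\delta})$. If $\alpha\neq0$, then $t^{1/2}u$ has no limit: it is asymptotically periodic in $\log t$ and is described by a parabolic cylinder function. For Schwartz data, we then obtain an expansion to all orders, with coefficients built from a Fresnel integral and $\log t$. In the nongeneric case the first coefficient vanishes. We compute the second and show that it vanishes identically only for the zero solution.
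\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a dispersive equation with a scaling symmetry, the scale invariant sector of the $(x,t)$-plane requires a separate asymptotic analysis, because there the nonlinearity can be as strong as the dispersion. For the mKdV equation, Deift and Zhou \cite{DZ} proved that the leading term in this sector is a Painlev\'e II transcendent. Charlier and Lenells \cite{CL} extended this to an expansion to all orders. Their idea was to keep a whole Taylor polynomial of the reflection coefficient in the local Riemann--Hilbert problem, and to solve that problem by a Neumann series around the exactly solvable model. If the reflection coefficient vanishes at the origin, the next Taylor coefficient produces a leading term given by the derivative of the Airy function.

Much less is known for the Benjamin--Ono equation
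\begin{align}\label{BO}
u_t=\partial_x(|D|u-u^2),\qquad u(x,0)=u_0(x),\qquad D=-i\partial_x,
\end{align}
whose self-similar sector is $|x|\leq Mt^{1/2}$. The Deift--Zhou method is not available for (\ref{BO}), but G\'erard \cite{G} found an explicit formula for the solution, which Gassot, G\'erard, and Miller \cite{GGM1} used to prove soliton resolution in $H^1$. That result does not identify the solution in the self-similar sector, since a wave of height $t^{-1/2}$ and width $t^{1/2}$ belongs to its error term. The closest earlier work is \cite{GGM2} (see also the survey \cite{GGM3}), where the same authors found the leading term in this sector for a class of integrable \emph{rational} data whose reflection coefficient behaves generically at the origin. Such solutions decay faster than $t^{-1/2}$ and have a universal profile. To our knowledge, the problem has remained open for non-rational data, for nonintegrable data, and for general nongeneric data, and no expansion to all orders has been obtained.

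Here we address these questions by carrying the idea of \cite{CL} over to G\'erard's formula. Let $a=x/\sqrt{2t}$ and let
\begin{align}\label{Phidef}
\Phi(a)=\int_0^\infty e^{i\sigma^2/2+ia\sigma}d\sigma
\end{align}
be the Fresnel integral. It is entire and satisfies $\Phi'=-1-ia\Phi$.

Theorem \ref{th1} treats real $H^1$ data of any size with $u_0(x)=\alpha/x+O(|x|^{-1-\delta})$. This class contains all real rational functions in $L^2$. The leading term is explicit and depends on $u_0$ only through $\alpha$ and one further number. For generic data with $\alpha=0$, it gives
\begin{align}\label{loglaw}
u(x,t)=-\frac{2\sqrt2\,\re\Phi(a)}{\sqrt t\,\log t}+O\bigg(\frac{1}{\sqrt t\,\log^2t}\bigg),
\end{align}
so the universality found in \cite{GGM2} does not depend on rationality. For $\alpha\neq0$, however small, (\ref{loglaw}) is false: $\sqrt t\,u$ is asymptotic to a nonconstant periodic function of $\log t$.

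Theorem \ref{th2} gives an expansion to all orders for Schwartz data, with the dependence on $\log t$ in closed form at each order. Theorem \ref{th3} concerns nongeneric Schwartz data, for which
$$u(x,t)=-t^{-1}\re\big(\bar\nu\,\Phi'(a)\big)+O(t^{-3/2}).$$
Thus $\Phi'$ takes the place of the derivative of the Airy function in \cite{CL}. In contrast with the mKdV equation, no further degeneration can occur: $\nu\neq0$ unless $u_0\equiv0$.

Several ingredients come from earlier work. The reduction of the explicit formula to a first order differential equation with a contour condition was used for rational data in \cite{BGGM}. The distinction between generic and nongeneric data comes from scattering theory \cite{KM, Wu2}, and our exclusion of a zero eigenvalue is a version of an identity of Wu \cite{Wu1}. The rank one logarithm in Section \ref{highsec} is handled as in threshold expansions for Schr\"odinger operators \cite{JN}, and the periodicity in $\log t$ is analogous to that produced by an inverse square potential \cite{Case}. For other long-time results on (\ref{BO}), see \cite{IT} for small data, \cite{MP} for local decay, and \cite{GG} for slowly decaying data with infinitely many solitons.

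Section \ref{mainsec} contains the statements and Section \ref{formulasec} recalls the explicit formula. Theorem \ref{th1} is proved in Section \ref{leadsec}, and Theorems \ref{th2} and \ref{th3} in Section \ref{highsec}. The two model problems used in the proofs are solved in the appendices.

\section{Main results}\label{mainsec}
Throughout, $u_0\in H^1(\R)$ is real-valued and satisfies
\begin{align}\label{tail}
u_0(y)=\frac{\alpha}{y}+O(|y|^{-1-\delta}),\qquad y\to\pm\infty,
\end{align}
for some $\alpha\in\R$ and $\delta\in(0,1]$. Using principal branches, we set
$$\omega(s)=\frac{s^{-i\alpha}-1}{i\alpha},\qquad \rho(y)=(1-iy)^{i\alpha},\qquad \varphi(y)=\frac{\rho(y)-1}{i\alpha}.$$
For $\alpha=0$ this means $\omega(s)=-\log s$ and $\varphi(y)=\log(1-iy)$. Define the entire function
\begin{align}\label{psidef}
\psi(a)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_{i+e^{-i\pi/4}\R}\omega(s)e^{-i(s-a)^2/2}ds.
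\end{align}
By Lemma \ref{psilemma}, $e^{ia^2/4}(1+i\alpha\psi(a))$ is a parabolic cylinder function, and $\psi'=i\Phi$ if $\alpha=0$.

Let $\Pi$ be the projection onto positive frequencies. By Lemma \ref{zerolemma}, the equation
\begin{align}\label{zeroeq}
Dm=\Pi(u_0m)
\end{align}
has, up to a constant factor, exactly one nonzero continuous solution $m_0$ of at most logarithmic growth, and
$$m_0(y)=c_0\rho(y)-d_0\varphi(y)+o(1),\qquad y\to\pm\infty,$$
with $(c_0,d_0)\neq(0,0)$. We call $u_0$ \emph{generic} if $d_0\neq0$. The same lemma shows that $u_0$ is always generic if $\alpha\neq0$, and that for generic $u_0$ there is a number $k>0$ such that
\begin{align}\label{kdef}
\log k=-\gamma-\frac{c_0}{d_0}\quad\text{if }\alpha=0,\qquad
k^{i\alpha}=\frac{d_0-i\alpha c_0}{\Gamma(1-i\alpha)d_0}\quad\text{if }\alpha\neq0.
\end{align}
Here $\gamma$ is Euler's constant. For nongeneric $u_0$ we normalize $c_0=1$ and put $k=1$.

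\begin{theorem}\label{th1}
Suppose that $u_0$ satisfies (\ref{tail}) and is generic. Then, as $t\to\infty$,
\begin{align}\label{leading}
u(x,t)=-\frac{2}{\sqrt{2t}}\im\frac{\psi'(a)}{\tau}+O(t^{-\frac12-\eta}),\qquad |x|\leq Mt^{1/2},
\end{align}
where
\begin{itemize}
\item The error term is uniform in $x$ for each fixed $M>0$ and $\eta<\delta/4$.
\item The quantities $a$ and $\tau$ are given by
\begin{align}\label{atau}
a=\frac{x}{\sqrt{2t}},\qquad \tau=\psi(a)-\omega(k\sqrt{2t}).
\end{align}
\item $\tau$ is bounded away from zero in the sector.
\end{itemize}
If $u_0$ is nongeneric, then $u(x,t)=O(t^{-\frac12-\eta})$ in the same sense.
\end{theorem}

\begin{theorem}\label{th2}
Let $u_0$ be a Schwartz function, so that $\tau=\psi(a)+\log(k\sqrt{2t})$. There are complex polynomials $\{p_j\}_1^\infty$ in three variables, depending only on $u_0$, such that the following holds as $t\to\infty$, uniformly for $|x|\leq Mt^{1/2}$, for all $M>0$ and $N\geq1$.
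\begin{itemize}
\item If $u_0$ is generic, then $p_j$ has degree at most $j$ in its last variable and
$$u(x,t)=\re\sum_{j=1}^N\frac{p_j(a,\Phi(a),\tau^{-1})}{(2t)^{j/2}}+O\big(t^{-\frac{N+1}{2}}\big).$$
\item If $u_0$ is nongeneric, then $p_j$ has degree at most $(j-1)/2$ in its last variable and
$$u(x,t)=\re\sum_{j=1}^N\frac{p_j(a,\Phi(a),\tau)}{(2t)^{j/2}}+O\big(t^{-\frac{N+1}{2}}(\log t)^{N/2}\big).$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
If $u_0\not\equiv0$ is a nongeneric Schwartz function, then, uniformly for $|x|\leq Mt^{1/2}$,
\begin{align}\label{nongen}
u(x,t)=-\frac{\re(\bar\nu\,\Phi'(a))}{t}+O(t^{-3/2}),\qquad \nu:=\frac1{2\pi}\int_\R yu_0m_0\,dy.
\end{align}
Moreover, $\im\nu=-\frac1{4\pi}\|m_0-1\|_{L^2}^2<0$.
\end{theorem}

\begin{remark}[Three rates of decay]\upshape
Suppose $\alpha\neq0$. Then $\omega(k\sqrt{2t})$ runs once around the circle $\alpha|w|^2=2\im w$ each time $\log t$ increases by $4\pi/|\alpha|$. By (\ref{conserved}), the map $w\mapsto\psi'(a)/(\psi(a)-w)$ takes this circle to a circle of radius $1/|\psi'(a)|$. Hence, for every $a\in\R$,
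$$\Big(\limsup_{t\to\infty}-\liminf_{t\to\infty}\Big)\sqrt{2t}\,u(a\sqrt{2t},t)=\frac{4}{|\psi'(a)|}.$$
If $\alpha=0$ and $u_0$ is generic, then $\tau=\frac12\log t+O(1)$, and (\ref{leading}) implies (\ref{loglaw}); note that $\re\Phi(0)=\sqrt\pi/2$. Finally, $\Phi'(0)=-1$ and $\Phi''(0)\notin\R$, so the profile in (\ref{nongen}) does not vanish identically on any interval. In these three cases, the supremum of $|u|$ over the sector is therefore of exact order $t^{-1/2}$, $t^{-1/2}/\log t$, and $t^{-1}$, respectively.
\end{remark}

\begin{remark}[Scope]\upshape
Nonzero nongeneric Schwartz functions exist, see Remark \ref{existrem}. For nongeneric data with algebraic tails we prove only the upper bound in Theorem \ref{th1}. Tails $\alpha_\pm/y$ with different constants at $\pm\infty$ are not covered.
\end{remark}

\section{The explicit formula}\label{formulasec}
Let $L^r_+$ be the space of functions in $L^r(\R)$ whose Fourier transform $\hat f(\xi)=\int e^{-iy\xi}f(y)dy$ is supported in $[0,\infty)$. We identify such functions with their analytic extensions to the upper half-plane. Since $u(\cdot,t)\in H^1$, the function $\Pi u(\cdot,t)$ is continuous in the closed upper half-plane, and $u=2\re\Pi u$ on $\R$. The following is G\'erard's formula written in the Fourier variable; see \cite[Section 3]{G} and \cite[Theorem 3.1]{GGM1}.

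\begin{proposition}[Explicit formula]\label{gerard}
For $t>0$ and $\im z>0$ there is an $f\in L^2_+$ with $e^{it\xi^2}\hat f\in H^1(0,\infty)$ such that
\begin{align}\label{fourierode}
i\hat f'(\xi)-(2t\xi+z)\hat f(\xi)+2t\,\widehat{u_0f}(\xi)=\hat u_0(\xi),\qquad \xi>0,
\end{align}
and $\Pi u(z,t)=\hat f(0+)/(2\pi i)$.
\end{proposition}

We put
$$\eps=(2t)^{-1/2},\qquad P=\Pi u(z,t),\qquad n=-2tf,\qquad m=1+n.$$
Taking the jump of $\hat f$ at $0$ into account, the inverse Fourier transform of (\ref{fourierode}) is
\begin{align}\label{ode}
\big(D+\eps^2(z-y)\big)n=\Pi(u_0m)-P,\qquad y\in\R,
\end{align}
where now $D=-i\partial_y$. The function $e^{-i\eps^2y^2/2}n$ lies in $L^2$ and its derivative lies in $L^2+L^\infty$. Hence $n$ is bounded and continuous on $\R$, and therefore also in the closed upper half-plane.

\subsection{Notation}
We write $\jy=(1+y^2)^{1/2}$ and $\ell=\log(1/\eps)$, and $C$ is a positive constant whose value is unimportant. We fix $p=2/\delta$ and $\theta\in(0,1/p)$, and we let $\|\cdot\|$ be the norm of $L^p(\R)$. By (\ref{tail}), the function
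$$Q(y)=(y+i)u_0(y)-\alpha$$
is $O(\jy^{-\delta})$, so $\jy^\theta Q\in L^p$. The projection $\Pi$ is bounded on $L^r$ for $1<r<\infty$, and for $\im s>0$,
\begin{align}\label{cauchy}
\Pi F(s)=\frac{i}{2\pi}\int_\R\frac{F(y)dy}{s-y},\qquad |\Pi F(s)|\leq C(\im s)^{-1/p}\|F\|.
\end{align}
For $F\in L^p$, define
\begin{align}\label{dV}
d(F)=\frac1{2\pi}\int_\R\frac{F(y)}{y+i}dy,\qquad VF(y)=-i\rho(y)\int_y^\infty\frac{\Pi F(s)}{\rho(s)(s+i)}ds.
\end{align}
If $m/(y+i)\in L^2_+$ and $F=Qm\in L^p$, then $u_0m=(\alpha m+F)/(y+i)$, and partial fractions in (\ref{cauchy}) give
\begin{align}\label{split}
\Pi(u_0m)=\frac{\alpha m+\Pi F+id(F)}{y+i}.
\end{align}
Finally, the primitives of $e^{\pm is^2/2}$ are bounded. Integration by parts thus yields, for all real $a$ and all intervals $I$,
\begin{align}\label{fresnel}
\bigg|\int_Ih(s)e^{\pm i(\eps s-a)^2/2}ds\bigg|\leq\frac C\eps\bigg(\sup_I|h|+\int_I|h'|ds\bigg).
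\end{align}
In particular, $\Phi$ is bounded in the closed upper half-plane.

\section{Leading order asymptotics}\label{leadsec}
In this section, $t$ is large, $x=\re z$ satisfies $|x|\leq Mt^{1/2}$, and $0<\im z\leq1$. All estimates are uniform in this range. We let $a=\eps x$ and $b=\eps(z+i)$, so that $|b-a|\leq2\eps$. Lemma \ref{psilemma} implies that
\begin{align}\label{lower}
|\psi'(b)|\geq1/C,\qquad |\psi(b)-\omega(k/\eps)|\geq1/C.
\end{align}

\subsection{The solution $n^{(1)}$}
Let $F=Qm\in L^p$ and $\mathcal A=D+\eps^2(z-y)-\frac{\alpha}{y+i}$. By (\ref{split}), equation (\ref{ode}) reads
$$\mathcal An=\frac{\alpha+id(F)+\Pi F}{y+i}-P.$$
We remove the constant $P$ by subtracting a multiple of the model solution $W$ of Lemma \ref{Wlemma}. Define $A\in\C$ and $n^{(1)}$ by
\begin{align}\label{n1def}
P=i\eps\psi'(b)A,\qquad n^{(1)}(y)=n(y)-AW(\eps(y+i)).
\end{align}
The function $n^{(1)}$ is bounded and continuous for $\im y\geq0$ and analytic for $\im y>0$. By (\ref{Wode}),
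\begin{align}\label{n1ode}
\mathcal An^{(1)}=\frac{\kappa+\Pi F}{y+i},\qquad \kappa:=\alpha+id(F)+iA\big(1+i\alpha\psi(b)\big).
\end{align}
Both sides are boundary values of analytic functions, so this equation also holds for $\im y>0$.

\begin{lemma}\label{n1lemma}
We have $|\kappa|\leq C\eps^\theta\|F\|$ and
$$|n^{(1)}(y)-VF(y)|\leq C\eps^\theta\ell\,\jy^\theta\|F\|,\qquad y\in\R.$$
\end{lemma}
\begin{proof}
Let
\begin{align}\label{Edef}
E(y)=e^{i\eps^2(zy-y^2/2)}.
\end{align}
Then $D(E\rho^{-1}n^{(1)})=E\rho^{-1}\mathcal An^{(1)}$. Let $\Sigma$ consist of the ray from $\infty e^{3\pi i/4}$ to $0$ followed by $[0,\infty)$. Since $\im z>0$, $E$ decays exponentially at both ends of $\Sigma$. Integrating (\ref{n1ode}) along $\Sigma$, we get
\begin{align}\label{contourcond}
\kappa\int_\Sigma\frac{E(s)ds}{\rho(s)(s+i)}=-\int_\Sigma\frac{E(s)\Pi F(s)}{\rho(s)(s+i)}ds.
\end{align}
On the left we take $\eps(s+i)$ as the new variable and deform the contour into that of (\ref{psidef}). As $\omega'(s)=-s^{-i\alpha-1}$, the integral equals
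$$-\sqrt{2\pi}\,e^{-i\pi/4-\pi\alpha/2+i\eps^2z^2/2}\,\eps^{i\alpha}\psi'(b),$$
and its modulus is at least $1/C$ by (\ref{lower}). On the right we may replace $E$ by $E-1$, because $VF$ vanishes at both ends of $\Sigma$ (Lemma \ref{Vlemma}). Since $E$ is uniformly bounded on $\Sigma$, we have $|E(s)-1|\leq C|\eps s|^\theta$ there. Using (\ref{cauchy}) on the ray, H\"older's inequality on $[0,\infty)$, and $\theta<1/p$, we obtain the bound on $\kappa$.

Integrating instead from $y$ to $+\infty$ gives
$$n^{(1)}(y)=-i\rho(y)\int_y^\infty\frac{E(s)}{E(y)}\,\frac{\kappa+\Pi F(s)}{\rho(s)(s+i)}ds.$$
For $s\geq y$ we have $|E(s)/E(y)|\leq1$, and consequently $|E(s)/E(y)-1|\leq C\eps^\theta(|s|+|y|)^\theta$. By H\"older's inequality, the term containing $\Pi F$ equals $VF(y)+O(\eps^\theta\jy^\theta\|F\|)$. The coefficient of $\kappa$ is $O(\ell)$. Indeed, the range $|s|\leq1/\eps$ contributes $O(\ell)$. The remaining intervals contribute $O(1)$ by (\ref{fresnel}), because the amplitude $e^{-\eps^2(s-y)\im z}/(\rho(s)(s+i))$ has supremum and total variation $O(\eps)$ on them.
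\end{proof}

\subsection{Matching the two models}
We next show that $m$ is close to a solution of (\ref{zeroeq}). The function $g$ in (\ref{gdef}) satisfies $g(\eps(1-iy))=g(\eps)\rho(y)+\varphi(y)$, and we have $1=\rho-i\alpha\varphi$. Hence (\ref{Wasym}) gives
$$1+AW(\eps(y+i))=c\rho(y)-d\varphi(y)+O(\eps^\theta\jy^\theta|A|),$$
where
\begin{align}\label{cd}
c=1-A\psi(b)+Ag(\eps),\qquad d=i\alpha\big(1-A\psi(b)\big)-A.
\end{align}
By (\ref{n1ode}), $d=d(F)+i\kappa$. With $\Delta=\eps^\theta\ell(\|F\|+|A|)$, Lemma \ref{n1lemma} therefore yields
\begin{align}\label{mapprox}
m=c\rho-d(F)\varphi+VF+O(\Delta\jy^\theta).
\end{align}
We multiply by $Q$ and apply Lemma \ref{zerolemma}$(c)$. This provides a number $\beta$ such that
\begin{align}\label{beta}
\|F-\beta Qm_0\|+|c-\beta c_0|+|d-\beta d_0|\leq C\Delta.
\end{align}
Since $(c_0,d_0)\neq(0,0)$, it follows that $|\beta|+\|F\|\leq C(|c|+|d|+\Delta)$. Now $g(\eps)=O(\ell)$ and $\eps^\theta\ell\to0$, so for large $t$,
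\begin{align}\label{Fbound}
\|F\|\leq C\ell(1+|A|).
\end{align}
By (\ref{beta}), $d_0c-c_0d=O(\Delta)$. In view of (\ref{cd}) and (\ref{Fbound}), this means that
\begin{align}\label{matching}
(d_0-i\alpha c_0)\big(1-A\psi(b)\big)+A\big(c_0+d_0g(\eps)\big)=O\big(\eps^\theta\ell^2(1+|A|)\big).
\end{align}

\subsection{Asymptotics of $u$}
Suppose that $u_0$ is generic. Then (\ref{kdef}) shows that $d_0-i\alpha c_0\neq0$ and
$$c_0+d_0g(\eps)=(d_0-i\alpha c_0)\,\omega(k/\eps).$$
From (\ref{lower}) and (\ref{matching}) we deduce first that $A$ is bounded, and then that
$$A=\frac{1}{\psi(b)-\omega(k/\eps)}+O(\eps^\theta\ell^2)=\frac1\tau+O(\eps^\theta\ell^2).$$
Thus $P=i\eps\psi'(a)/\tau+O(\eps^{1+\theta}\ell^2)$ by (\ref{n1def}). If $u_0$ is nongeneric, then $\alpha=d_0=0$, the left-hand side of (\ref{matching}) equals $A$, and $P=O(\eps^{1+\theta}\ell^2)$. We let $\im z\to0$ and take twice the real part. Since $\theta<\delta/2$ was arbitrary, Theorem \ref{th1} follows.

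In both cases, (\ref{mapprox}) and (\ref{Fbound}) also show that
\begin{align}\label{mbound}
|m(y)|\leq C\ell\,\jy^\theta,\qquad y\in\R.
\end{align}

\section{Higher order asymptotics}\label{highsec}
From now on $u_0\not\equiv0$ is a Schwartz function. In particular, $\alpha=0$.

\subsection{The solution $\tilde m$}
The first step is to derive an integral equation for real $z$. Multiplying (\ref{fourierode}) by $e^{it\xi^2+iz\xi}$ and integrating over $\xi>0$, we find
\begin{align}\label{Pformula}
P=\frac{\eps}{2\pi}\int_\R\Phi(\eps(z-y))u_0(y)m(y)dy.
\end{align}
With $E$ as in (\ref{Edef}), equation (\ref{ode}) gives $(En)(y)=-i\int_y^\infty E\,(\Pi(u_0m)-P)ds$. We insert (\ref{cauchy}) and (\ref{Pformula}). Since $E\in L^2(y,\infty)$, the order of integration can be changed, and we obtain
\begin{align}\label{inteq}
m(y)=1+\frac1{2\pi}\int_\R\Lambda_z(y,y')u_0(y')m(y')dy',
\end{align}
where
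$$\Lambda_z(y,y')=\int_y^\infty\frac{E(s)}{E(y)}\bigg(\frac1{s-y'+i0}+i\eps\Phi(\eps(z-y'))\bigg)ds.$$

Fix $x$, $t$, and $y$. Rotating the tail of the contour into the direction $e^{-i\pi/4}$ shows that $\Lambda_z(y,y')$ is continuous up to $\im z=0$ for $y'\neq y$. Moreover, $\Lambda_z(y,y')=O(\langle y'\rangle+|\log|y-y'||)$ uniformly for $0\leq\im z\leq1$. To see this, replace $E(s)$ by $E(y')$ in the singular term for $|s-y'|\leq1$, at the cost $O(\langle y'\rangle)$, and apply (\ref{fresnel}) to everything else.

By (\ref{mbound}), $\jy^{-\theta}m$ converges weak-$*$ in $L^\infty$ along some sequence $\im z\to0$. The right-hand side of (\ref{inteq}) then converges for each $y$, so the convergence is also pointwise. The limit, which we again call $m$, satisfies (\ref{mbound}), (\ref{Pformula}), and (\ref{inteq}) with $z=x$ and $P=\Pi u(x,t)$.

We henceforth take $z=x$, so that $|E|=1$ on $\R$, and put $\tilde m=Em$. A change of variables gives
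$$\Lambda_x(y,y')=\frac{E(y')}{E(y)}H\big(a-\eps y',\eps(y-y')\big),$$
where
$$H(a,r)=\int_r^\infty e^{ias-is^2/2}\bigg(\frac1{s+i0}+i\Phi(a)\bigg)ds.$$

\begin{lemma}\label{Hlemma}
For real $a$ and $r\neq0$, we have $H(a,r)=-\log(-ir)-\gamma+S(a,r)$, where
$$S(a,r)=\psi(a)-\int_0^r\bigg(\frac{e^{ias-is^2/2}-1}{s}+i\Phi(a)e^{ias-is^2/2}\bigg)ds.$$
Each derivative of $S$ is polynomially bounded on $\R^2$. Each derivative of positive order, evaluated at $(a,0)$, is a polynomial in $a$ and $\Phi(a)$.
\end{lemma}
\begin{proof}
The two sides have the same distributional derivative in $r$. Hence the identity holds with $\psi(a)$ replaced by
$$h(a)=\gamma-\frac{i\pi}2+\lim_{r\downarrow0}\bigg(\int_r^\infty e^{ias-is^2/2}\frac{ds}s+\log r\bigg)+i\Phi(a)\Psi(a),$$
where $\Psi(a)=\int_0^\infty e^{ias-is^2/2}ds$. After rotating the contours we may differentiate in $a$. Since $\Psi'=1+ia\Psi$, this gives $h'=i\Psi+i(\Phi\Psi)'=i\Phi=\psi'$. At $a=0$, the limit equals $-\frac12(\gamma+\log\frac i2)$ and $\Phi\Psi=\pi/2$. So $h(0)=\frac12(\gamma+\log2)-\frac{i\pi}4$, which is $\psi(0)$ by Lemma \ref{psilemma}. The other assertions follow from $\psi'=i\Phi$, $\Phi'=-1-ia\Phi$, and the boundedness of $\Phi$ on $\R$.
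\end{proof}

Let $\mathcal H=L^2(\R,|u_0|dy)$. This space contains all polynomials. On $\mathcal H$ we define the Hermitian form $[f_1,f_2]=\frac1{2\pi}\int f_1\bar f_2u_0\,dy$ and
\begin{align*}
Gf(y)&=-\frac1{2\pi}\int_\R\log(-i(y-y'))u_0(y')f(y')dy',\\
Rf(y)&=\frac1{2\pi}\int_\R\big(S(a-\eps y',\eps(y-y'))-\psi(a)\big)u_0(y')f(y')dy',\\
\mathcal Ff&=\frac1{2\pi}\int_\R\Phi(a-\eps y)\overline{E(y)}u_0(y)f(y)dy.
\end{align*}
The operator $G$ is Hilbert--Schmidt and $[Gf_1,f_2]=[f_1,Gf_2]$. By Lemma \ref{Hlemma}, equations (\ref{inteq}) and (\ref{Pformula}) become
\begin{align}\label{system}
(I-G-R)\tilde m-\lambda[\tilde m,1]=E,\qquad P=\eps\mathcal F\tilde m,
\end{align}
where $\lambda=\psi(a)-\gamma+\ell$. Note that $\log t$ enters only through a rank one term.

\subsection{Local model}
We replace $E$ and the kernels of $R$ and $\mathcal F$ by their Taylor polynomials of degree $N$ in $(\eps y,\eps y')$. By Lemma \ref{Hlemma}, the remainders are bounded by $\eps^{N+1}$ times a polynomial in $(y,y')$, uniformly for bounded $a$. Since $u_0$ decays rapidly, we obtain expansions to all orders in the norms of $\mathcal H$, of the bounded operators on $\mathcal H$, and of the dual of $\mathcal H$:
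\begin{align}\label{taylor}
E=1+\eps\,iay+\cdots,\qquad R=\eps R_1+\cdots,\qquad \mathcal F=\Phi(a)[\,\cdot\,,1]+\eps[\,\cdot\,,y]+\cdots.
\end{align}
All coefficients are polynomials in $a$ and $\Phi(a)$, and the kernel of $R_1$ is a linear combination of $y$ and $y'$.

Dropping $R$ from (\ref{system}) leaves the model operator $\mathcal Mf=(I-G)f-\lambda[f,1]$.

\begin{lemma}\label{Mlemma}
If $u_0$ is generic, then $\mathcal M^{-1}=B_0+\tau^{-1}B_1$ for some bounded operators $B_0$ and $B_1$ independent of $(x,t)$. If $u_0$ is nongeneric, then $I-G$ is invertible, $(I-G)^{-1}1=m_0$, and $[m_0,1]=0$.
\end{lemma}
\begin{proof}
For $f\in\mathcal H$, the function $Gf$ is continuous on $\R$, $DGf=\Pi(u_0f)$, and $Gf=-[f,1]\varphi+o(1)$ at $\pm\infty$. So if $(I-G)f=c$ is a constant, then $c+Gf$ solves (\ref{zeroeq}), with asymptotic coefficients $c$ and $[f,1]$. The map $(f,c)\mapsto(I-G)f-c$ from $\mathcal H\times\C$ to $\mathcal H$ is Fredholm of index one. By Lemma \ref{zerolemma}, its kernel is therefore spanned by $(m_0,c_0)$, we have $[m_0,1]=d_0$, and the map is onto. In the nongeneric case $c_0=1$, so $I-G$ is injective and the claim follows.

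In the generic case, let $f\mapsto(Jf,j(f))$ be a bounded right inverse of this map. We have $\mathcal MJf=f+j(f)-\lambda[Jf,1]$ and $\mathcal Mm_0=c_0-\lambda d_0=-d_0\tau$, because $\lambda=\tau+c_0/d_0$ by (\ref{kdef}). Hence
$$f\mapsto Jf+\frac{j(f)-(\tau+c_0/d_0)[Jf,1]}{d_0\tau}\,m_0$$
is a right inverse of $\mathcal M$. It is the inverse, since $\mathcal M$ has index zero.
\end{proof}

\subsection{Asymptotics of $u$}
Suppose first that $u_0$ is generic. Then $\mathcal M^{-1}$ is uniformly bounded, so (\ref{system}) gives
$$P=\eps\sum_{r=0}^{N-1}\mathcal F(\mathcal M^{-1}R)^r\mathcal M^{-1}E+O(\eps^{N+1}).$$
We insert (\ref{taylor}) and Lemma \ref{Mlemma}. The coefficient of $\eps^j$ is a polynomial in $a$, $\Phi(a)$, and $\tau^{-1}$. It involves only the terms with $r\leq j-1$, so its degree in $\tau^{-1}$ is at most $j$. As $u=2\re P$, this proves Theorem \ref{th2} for generic data.

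Suppose now that $u_0$ is nongeneric, and let $K=(I-G-R)^{-1}$. By the Neumann series, the four numbers below have expansions to all orders in $\eps$, with coefficients that are polynomials in $a$ and $\Phi(a)$. To compute their first terms, we use the symmetry of $G$ together with $[m_0,1]=0$ and $[m_0,y]=\nu$. The form of $R_1$ gives $[R_1m_0,m_0]=0$, and so
\begin{align*}
[K1,1]&=O(\eps^2), & [KE,1]&=\eps\,ia\bar\nu+O(\eps^2),\\
\mathcal FK1&=\eps\nu+O(\eps^2), & \mathcal FKE&=\eps\big(\nu+ia\Phi(a)\bar\nu\big)+O(\eps^2).
\end{align*}
By (\ref{system}), $\tilde m=KE+\lambda[\tilde m,1]K1$. Solving for $[\tilde m,1]$, we find
\begin{align}\label{SM}
P=\eps\mathcal FKE+\frac{\eps\lambda\,[KE,1]\,\mathcal FK1}{1-\lambda[K1,1]}.
\end{align}
When the denominator is expanded, the power $\lambda^r$ is multiplied by a factor $O(\eps^{2r+1})$. Since $\lambda=\tau-\gamma$, this completes the proof of Theorem \ref{th2}.

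Equation (\ref{SM}) also shows that
$$P=\eps^2\big(\nu+ia\Phi(a)\bar\nu\big)+i\eps^3\ell\,a|\nu|^2+O(\eps^3).$$
The logarithmic term is purely imaginary and $1+ia\Phi=-\Phi'$, so (\ref{nongen}) follows.

It remains to compute $\im\nu$. Let $n_0=m_0-1$ and $w=u_0m_0$. Then $\hat w$ is smooth, $\hat w\in H^1$, and $\hat w(0)=0$. Since $Dn_0=\Pi w$ and $n_0\to0$ at $\pm\infty$, we have $n_0\in L^2_+$ and $\hat n_0=\hat w/\xi$ for $\xi>0$. The integral $\int yw\bar m_0\,dy=\int yu_0|m_0|^2dy$ is real. Therefore
$$2\pi\im\nu=-\im\int_\R yw\bar n_0\,dy=-\frac1{2\pi}\re\int_0^\infty(\xi\hat n_0)'\,\overline{\hat n_0}\,d\xi=-\frac12\|n_0\|_{L^2}^2.$$
If $n_0=0$, then $\Pi u_0=0$ by (\ref{zeroeq}), and hence $u_0\equiv0$. This proves Theorem \ref{th3}.

\begin{remark}\label{existrem}\upshape
Let $u_0(y)=\mu(\cos\vartheta+y\sin\vartheta)e^{-y^2}$ with $\mu>0$ small. Then $G$ has small norm, and we may take $c_0=1$ and $d_0=\sum_{j\geq0}[G^j1,1]=\frac{\mu\cos\vartheta}{2\sqrt\pi}+O(\mu^2)$. This is a real continuous function of $\vartheta$, so $u_0$ is nongeneric for some $\vartheta\in(0,\pi)$.
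\end{remark}

\appendix
\section{Model problem on the scale $|y|\sim t^{1/2}$}
We begin with the properties of the function $\psi$ defined in (\ref{psidef}).

\begin{lemma}\label{psilemma}
\begin{enumerate}[$(a)$]
\item $\psi''+ia\psi'-\alpha\psi=-i$.
\item $\psi^{(j)}(a)=\omega^{(j)}(a)+O(|a|^{-j-2})$ for $j\geq0$, as $\re a\to+\infty$ with $\im a$ bounded.
\item For all $a\in\R$,
\begin{align}\label{conserved}
\alpha|\psi(a)|^2-2\im\psi(a)=|\psi'(a)|^2>0.
\end{align}
Consequently, $|\psi(a)-\omega(s)|$ is bounded away from zero for $s>0$ and $a$ in a compact subset of $\R$.
\item If $\alpha=0$, then $\psi'=i\Phi$ and $\psi(0)=\frac12(\gamma+\log2)-\frac{i\pi}4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiation of (\ref{psidef}) multiplies the integrand by $i(s-a)$. After an integration by parts, this is the same as replacing $\omega$ by $\omega'$. Thus $\psi''$ is obtained by replacing $\omega$ by $i(s-a)\omega'$, and $(a)$ follows from $s\omega'=-1-i\alpha\omega$. For $\re a+\im a\geq0$, a shift of the contour gives
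\begin{align}\label{gauss}
\psi(a)=\frac1{\sqrt{2\pi}}\int_\R\omega(a+e^{-i\pi/4}r)e^{-r^2/2}dr,
\end{align}
and $(b)$ follows from Taylor's formula.

By $(a)$, the function $\alpha|\psi|^2-2\im\psi-|\psi'|^2$ is constant on $\R$. The constant is zero by $(b)$, because $\alpha|\omega(s)|^2=2\im\omega(s)$ for $s>0$. Next, $f=\psi'$ satisfies $f''+iaf'+(i-\alpha)f=0$, whence
$$\Big(\im(\bar ff')+\frac a2|f|^2\Big)'=-\frac12|f|^2.$$
The expression in parentheses tends to zero as $a\to+\infty$. It is therefore positive, and $f$ has no real zeros. This proves (\ref{conserved}). In particular, $\psi(a)$ avoids the closed set $\{\alpha|w|^2=2\im w\}$, which contains $\omega(s)$ for all $s>0$.

If $\alpha=0$, then $\psi'-i\Phi$ is a multiple of $e^{-ia^2/2}$ which tends to zero as $a\to+\infty$, so it vanishes. Finally, we put $a=0$ in (\ref{gauss}). The Gaussian mean of $\log|r|$ is $-\frac12(\gamma+\log2)$ and that of $\arg(e^{-i\pi/4}r)$ is $\pi/4$, which gives $\psi(0)$.
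\end{proof}

For $\re s>0$, let
\begin{align}\label{gdef}
g(s)=s\int_0^\infty e^{-s\sigma}\omega(\sigma)d\sigma=
\begin{cases}\dfrac{\Gamma(1-i\alpha)s^{i\alpha}-1}{i\alpha}, & \alpha\neq0,\\[2mm] \gamma+\log s, & \alpha=0.\end{cases}
\end{align}

\begin{lemma}[Model problem for $|y|\sim t^{1/2}$]\label{Wlemma}
For $b\in\C$ and $\im Y>0$, let $W(Y)=\int_0^\infty e^{iY\sigma}\psi'(b+\sigma)d\sigma$. Then
\begin{align}\label{Wode}
\Big(-i\partial_Y+b-Y-\frac\alpha Y\Big)W=-i\psi'(b)-\frac{i(1+i\alpha\psi(b))}{Y}.
\end{align}
Moreover, uniformly for bounded $b$ and all $Y$ in the upper half-plane,
\begin{align}\label{Wasym}
W(Y)=g(-iY)-\psi(b)+O(|Y|^\theta).
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{psilemma}$(a)$, $a\psi'-i\psi''=-(1+i\alpha\psi)$. An integration by parts thus gives
$$(-i\partial_Y+b-Y)W=-i\psi'(b)-\int_0^\infty e^{iY\sigma}\big(1+i\alpha\psi(b+\sigma)\big)d\sigma,$$
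and a second one gives (\ref{Wode}).

By Lemma \ref{psilemma}$(b)$, the function $\psi'(b+\sigma)-\omega'(\sigma)1_{\{\sigma>1\}}$ is $O(\langle\sigma\rangle^{-2})$ and its integral over $(0,\infty)$ is $-\psi(b)$. It contributes $-\psi(b)+O(|Y|^\theta)$ to $W$. Since $\omega(1)=0$, the remaining part of $W$ is
$$\int_1^\infty e^{iY\sigma}\omega'(\sigma)d\sigma=-iY\int_1^\infty e^{iY\sigma}\omega(\sigma)d\sigma=g(-iY)+O(|Y|).$$
This proves (\ref{Wasym}) for $|Y|\leq1$. For $|Y|\geq1$, the integral on the left is bounded, by an integration by parts in the other direction, and $g(-iY)=O(|Y|^\theta)$.
\end{proof}

\section{Model problem on the scale $|y|\sim1$}
Recall the definitions of $d(F)$ and $VF$ in (\ref{dV}).

\begin{lemma}\label{Vlemma}
The operator $V:L^p\to L^\infty$ is compact and $|VF(y)|\leq C\jy^{-1/p}\|F\|$. The function $VF$ extends analytically to the upper half-plane, and the extension is continuous up to $\R$ and vanishes at infinity. If also $F\in L^r$ with $1<r<\infty$, then $VF\in L^r$.
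\end{lemma}
\begin{proof}
The integrand in the definition of $VF$ belongs to $L^1_+$, so its integral over $\R$ is zero. Hence
$$|VF(y)|\leq C\int_{|s|\geq|y|}\frac{|\Pi F(s)|}{\langle s\rangle}ds.$$
The pointwise bound follows from H\"older's inequality and the $L^r$ bound from Hardy's inequality. The functions $VF$ with $\|F\|\leq1$ are equicontinuous, which gives compactness. Finally, $VF/\rho$ is continuous, vanishes at $\pm\infty$, and has spectrum in $[0,\infty)$, so its Poisson integral provides the extension.
\end{proof}

\begin{lemma}[Model problem for $|y|\sim1$]\label{zerolemma}
\begin{enumerate}[$(a)$]
\item The continuous solutions of (\ref{zeroeq}) of at most logarithmic growth form a one-dimensional space. A nonzero solution satisfies $m_0=c_0\rho-d_0\varphi+O(\jy^{-1/p})$ with $d_0=d(Qm_0)$ and $(c_0,d_0)\neq(0,0)$.
\item The coefficients obey
\begin{align}\label{reality}
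\im(d_0\bar c_0)=0\quad\text{if }\alpha=0,\qquad |d_0-i\alpha c_0|=|\Gamma(1-i\alpha)d_0|\quad\text{if }\alpha\neq0.
\end{align}
\item For each $(F,c)\in L^p\times\C$ there is a $\beta\in\C$ such that
$$\|F-\beta Qm_0\|+|c-\beta c_0|+|d(F)-\beta d_0|\leq C\|\mathcal T(F,c)\|,$$
where $\mathcal T(F,c)=F-Q\,(c\rho-d(F)\varphi+VF)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $D-\frac{\alpha}{y+i}$ maps $\rho$, $\varphi$, and $VF$ to $0$, $\frac{-i}{y+i}$, and $\frac{\Pi F}{y+i}$, respectively. A solution $m$ of (\ref{zeroeq}) as in $(a)$ has spectrum in $[0,\infty)$, so $m/(y+i)\in L^2_+$. It follows from (\ref{split}) that
$$(F,c)\mapsto m=c\rho-d(F)\varphi+VF$$
is a bijection from $\ker\mathcal T$ onto the space of such solutions, and that $F=Qm$. By Lemma \ref{Vlemma}, $\mathcal T:L^p\times\C\to L^p$ is Fredholm of index one. Thus its kernel is nontrivial and its range is closed.

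We will show that each solution is determined by $(c,d)$, where $d=d(F)$, and that this pair satisfies (\ref{reality}). Since (\ref{reality}) does not hold on all of $\C^2$, the kernel is then one-dimensional, and $(a)$--$(c)$ follow.

Suppose first that $c=d=0$, so that $m=V(Qm)\in L^p$. If $m\in L^r$, then Lemma \ref{Vlemma} and $Q\in L^p\cap L^\infty$ give $m\in L^{r'}$ whenever $r'>1$ and $0\leq1/r'-1/r\leq1/p$. After finitely many steps we get $m\in L^2_+$. The function $w=u_0m$ satisfies $\jy w\in L^2$, so $\hat w\in H^1$. Since $\hat w=\xi\hat m$ for $\xi>0$ and $\hat m\in L^2$, we have $\hat w(0)=0$ and therefore $|\hat w(\xi)|\leq C|\xi|^{1/2}$. For $h>0$, computing $2\pi\int e^{-ihy}u_0|m|^2dy$ by Parseval's identity in two ways gives
$$\int_0^\infty\hat w(\xi+h)\overline{\hat m(\xi)}d\xi=\int_{-h}^\infty\hat m(\xi+h)\overline{\hat w(\xi)}d\xi.$$
Substituting $\hat w=\xi\hat m$ on $(0,\infty)$, we find
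$$\bigg|\int_0^\infty\hat m(\xi+h)\overline{\hat m(\xi)}d\xi\bigg|=\frac1h\bigg|\int_{-h}^0\hat m(\xi+h)\overline{\hat w(\xi)}d\xi\bigg|\leq C\|\hat m\|_{L^2(0,h)}.$$
Letting $h\to0$, we conclude that $m=0$.

To prove (\ref{reality}), let $m$ be any solution, let $L>0$ be large, and put $\chi(y)=(1-iy/L)^{-1}$. The function $w_-=(I-\Pi)(u_0m)=(I-\Pi)\frac{F}{y+i}$ is analytic in the lower half-plane. Since $\jy^{\theta-1}F\in L^1$, its Cauchy integral gives $Lw_-(-iL)=d+O(L^{-\theta})$. Now $\chi m\in H^1\cap L^2_+$ and $\Pi(\chi w_-)=w_-(-iL)\chi$, so (\ref{zeroeq}) implies
$$D(\chi m)-\Pi(u_0\chi m)=L^{-1}\chi^2m-w_-(-iL)\chi.$$
The inner product of the left-hand side with $\chi m$ is real. With $y=LY$, this says that
\begin{align}\label{flux}
\int_\R\frac{|m(LY)|^2\,Y}{(1+Y^2)^2}dY=\im\bigg(Lw_-(-iL)\int_\R\frac{\overline{m(LY)}}{1+Y^2}dY\bigg).
\end{align}
We let $L\to\infty$ and evaluate the last integral by Poisson's formula.

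If $\alpha=0$, then $m(y)=c-d\log(-iy)+O(|y|^{-\theta})$. The left-hand side of (\ref{flux}) tends to $-\pi\im(d\bar c)$ and the right-hand side tends to $\pi\im(d\bar c)$. Hence $\im(d\bar c)=0$.

If $\alpha\neq0$, then $m(y)=A_1(-iy)^{i\alpha}+A_2+O(|y|^{-\theta})$ with $A_2=d/(i\alpha)$ and $A_1=c-A_2$. Moreover, $|(-iy)^{i\alpha}|^2=e^{\pm\pi\alpha}$ for $\pm y>0$. Thus (\ref{flux}) takes the form
$$|A_1|^2\sinh(\pi\alpha)=\pi\alpha|A_2|^2+\re(A_3L^{i\alpha})+o(1)$$
with a constant $A_3$. This forces $|A_1|^2\sinh(\pi\alpha)=\pi\alpha|A_2|^2$, which is (\ref{reality}) because $|\Gamma(1-i\alpha)|^2=\pi\alpha/\sinh(\pi\alpha)$.
\end{proof}

\end{document}
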